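\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pext}{\operatorname{Pext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\uK}{\underline{K}}

\title{A short proof of the uniqueness theorem \\
for homomorphisms into simple $\mathcal{Z}$-stable $C^*$-algebras}
\author{Claude}
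\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H. Matui's theorem that $KL$, traces and determinants classify unital monomorphisms into certain simple $\mathcal{Z}$-stable $C^*$-algebras up to approximate unitary equivalence. The proof covers every unital separable nuclear domain satisfying the UCT, and every unital simple separable stably finite $\mathcal{Z}$-stable target with strict comparison by traces. Its main point is that two monomorphisms which agree modulo the trace-kernel ideal of the ultrapower already share an exact copy of the summand required by the stable uniqueness theorem. Hence this summand never has to be added or cancelled.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\phi$ and $\psi$ be unital monomorphisms from a separable $C^*$-algebra $C$ into a simple $C^*$-algebra $A$ which absorbs the Jiang-Su algebra $\mathcal{Z}$. They are approximately unitarily equivalent if $\phi$ is a pointwise norm limit of unitary conjugates of $\psi$. H. Matui \cite{M} proved that this happens exactly when they agree in $KL$, agree on traces, and satisfy a condition $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$ on determinants of unitaries. His targets form two classes $\mathcal{C}$ and $\mathcal{C}'$, recalled in Definition \ref{classes}, and need not contain any non-trivial projection. His domains are the commutative algebras, the AH algebras, and the nuclear algebras in $\mathcal{C}$ satisfying the UCT (\cite[Theorem 6.6, Corollary 6.8, Theorem 7.1]{M}). In this paper we prove all three statements by one argument, which applies to any unital separable nuclear domain satisfying the UCT (Theorem \ref{main}, Corollary \ref{mainAH}, Theorem \ref{main2}).

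For targets of real rank zero, results of this kind were obtained by G. Gong and H. Lin \cite{GL} and by H. Lin \cite{L07}. The proof in \cite{M} solves the problem in two UHF stabilizations of $A$, corrects the Bott invariants of the two solutions by existence theorems, and joins them by a basic homotopy lemma. For simple domains it also needs the classification of algebras of tracial rank zero. H. Lin and Z. Niu \cite{LN} treated targets of rational tracial rank at most one. A different route was opened by C. Schafhauser \cite{Sc} and developed by J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White \cite{CGSTW}, to whom the theorem for general nuclear domains is due. It has three steps.
\begin{enumerate}
\item Conjugate $\psi$ so that it agrees with $\phi$ modulo the trace-kernel ideal $J$ of a sequence algebra of $A$.
\item Show that the class of the resulting pair in $KL(C,J)$ is zero.
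\item Deduce approximate unitary equivalence.
\end{enumerate}
In \cite{CGSTW} the first two steps rest on complemented partitions of unity (\cite{CETWW,CETW}). The difficulty in the third is that the stable uniqueness theorem (\cite{L02,DE}) only compares $\phi\oplus\sigma$ with $\psi\oplus\sigma$ for an auxiliary representation $\sigma$. To get rid of $\sigma$, one shows that $J$ is separably stable and that the maps are absorbing, by means of the Elliott-Kucerovsky theorem \cite{EK} and the corona factorization property. One then proves a uniqueness theorem for absorbing pairs, based on $K_1$-injectivity. G. Szab\'o \cite{Sz} recently established this last theorem in full generality. For further uses of the scheme see \cite{HW,ELN,Sc26}.

We keep the three steps, but none of this machinery is needed to carry them out. The main change is in the third step. The differences $\phi(a)-\psi(a)$ lie in a separable subalgebra $I$ of $J$, and $I$ is negligible in trace. This leaves room, orthogonally to $I$, for a module on which $\phi$ acts exactly as $\sigma$. Because the module is orthogonal to $I$, the map $\psi$ acts on it in the same way. Thus the stable uniqueness theorem applies to $\phi$ and $\psi$ as they stand (Proposition \ref{inside}). This is a projectionless form of the way a common finite dimensional summand is used in \cite{GL} and \cite[Section 4]{M}; we have not found it in the literature. In the first two steps, partitions of unity are replaced by one application of the Hahn-Banach theorem (Lemma \ref{average}).

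The substantial results we quote are Connes' theorem on hyperfiniteness, Kasparov's version of Voiculescu's theorem, the universal multicoefficient theorem, excision of pure states, and basic facts about $\mathcal{Z}$ and strict comparison. All of them predate \cite{M}. We use no result of \cite{M} or \cite{CGSTW}, and no existence or classification theorem for $C^*$-algebras or their homomorphisms. Even the stable uniqueness theorem is proved below, since the approximate form we need has a short proof.

Section 2 fixes notation and states the quoted results. Section 3 recalls the determinant condition. Section 4 carries out the first two steps, and Section 5 proves stable uniqueness. The third step and the main theorem are in Section 6. Simple domains are treated in Section 7.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notations}
For a unital $C^*$-algebra $A$, let $T(A)$ be its space of tracial states and $\Aff(T(A))$ the Banach space of real continuous affine functions on it. The unnormalized extension of $\tau\in T(A)$ to $M_k(A)$ and the induced map on $K_0(A)$ are again written $\tau$. Define $D_A:K_0(A)\to\Aff(T(A))$ by $D_A(x)(\tau)=\tau(x)$. We put
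\[
\lVert x\rVert_{2,\tau}=\tau(x^*x)^{1/2},\qquad
\lVert x\rVert_2=\sup_{\tau\in T(A)}\lVert x\rVert_{2,\tau},
\]
and $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\geq0$. For unital homomorphisms $\phi,\psi$ into $A$, the equation $T(\phi)=T(\psi)$ means that $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(A)$.

The adjointable and the compact operators on a Hilbert module $E$ are denoted by $\B(E)$ and $\K(E)$. The letter $H$ stands for a separable infinite dimensional Hilbert space, and $H_D$ for the Hilbert $D$-module $H\otimes D$. A representation $\sigma$ on $H$ also acts on $H_D$, as $\sigma\otimes1$.

\subsection{The entire $K$-group and Cuntz pairs}
Let $\uK(B)$ be the direct sum of $K_*(B)$ and the groups $K_*(B;\Z_n)=K_*(B\otimes\mathcal{O}_{n+1})$, $n\geq2$. These functors have six-term exact sequences and preserve inductive limits. If $K_*(B)$ is torsion free and divisible, then $K_*(B;\Z_n)=0$ by the K\"unneth sequence.

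\begin{thm}[{\cite{RS,DL}}]\label{UMCT}
Let $C,D$ be separable and let $C$ satisfy the UCT. Then $\Ext(K_*(C),K_{*+1}(D))$ embeds in $KK(C,D)$, naturally in $D$. The classes in $KK(C,D)$ inducing the zero map $\uK(C)\to\uK(D)$ are exactly those in the subgroup $\Pext(K_*(C),K_{*+1}(D))$ of pure extensions.
\end{thm}

Thus $KL(\phi)=KL(\psi)$ means that $\phi$ and $\psi$ induce the same map on $\uK$.

A Cuntz pair over $D$ is a pair of homomorphisms $\alpha,\beta:C\to\B(E)$ which agree modulo $\K(E)$, where $E$ is a countably generated Hilbert $D$-module. By adding the zero representation on $H_D$ one may take $E=H_D$. For separable $C$ and $D$, the group $KK(C,D)$ consists of the homotopy classes $[\alpha,\beta]$ of Cuntz pairs on $H_D$, a homotopy being a Cuntz pair over $C([0,1],D)$ (\cite[Chapter 4]{JT}).

Suppose that unital homomorphisms $\phi,\psi:C\to B$ agree modulo an ideal $J$. We call a $C^*$-subalgebra $I\subset J$ \emph{admissible} if it contains $\phi(a)-\psi(a)$ and $\phi(a)I$ for all $a\in C$. In this case
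\[
\{(b,a)\in B\oplus C\mid b-\phi(a)\in I\}
\]
is an extension of $C$ by $I$ with two splittings, given by $\phi$ and $\psi$. The difference of the maps they induce is a homomorphism
\[
\kappa_I:\uK(C)\to\uK(I).
\]
It is compatible with inclusions of admissible subalgebras, and its composition with $\uK(I)\to\uK(B)$ is $\uK(\phi)-\uK(\psi)$. For a unitary $v\in M_k(C)$ we have $\kappa_I([v])=-[\phi(v)^*\psi(v)]$. When $C$ and $I$ are separable, left multiplication makes $(\phi,\psi)$ a Cuntz pair on the Hilbert $I$-module $I$, and $\kappa_I$ is the map induced by $[\phi,\psi]\in KK(C,I)$ (see \cite{Hi}).

\subsection{The domain algebras}
We use three classical theorems.

\begin{thm}\label{domain}
Let $C$ be a unital separable nuclear $C^*$-algebra.
\begin{enumerate}
\item (\cite{Co}, \cite[Chapter XVI]{Ta}) For $\rho\in T(C)$, any finite subset of $\pi_\rho(C)''$ can be approximated in $\lVert\cdot\rVert_{2,\rho}$ from a finite dimensional unital subalgebra.
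\item (\cite[Theorem 6]{Ka}, applied to the unitization of $C$) Let $\sigma$ be a faithful unital representation of $C$ on $H$ of infinite multiplicity, and put $\sigma'=\sigma\oplus0$ on $H'=H\oplus H$. For any separable $D$ and any homomorphism $\gamma:C\to\B(H_D)$, there are unitaries $W_n:H_D\oplus H'_D\to H'_D$ such that $W_n(\gamma\oplus\sigma')(a)W_n^*-\sigma'(a)$ is compact and tends to zero for every $a\in C$.
\item (\cite[Proposition 2.2]{AAP}) For any pure state $\lambda$ of $C$, finite set $F\subset C$ and $\ep>0$, there is a positive $c\in C$ of norm one such that $\lVert cac-\lambda(a)c^2\rVert<\ep$ for all $a\in F$.
\end{enumerate}
\end{thm}

For commutative $C$, part (1) is just approximation by simple functions.

\subsection{The target algebras}
We say that $A$ has strict comparison if, whenever $a,b\in M_k(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, there are $x_n\in M_k(A)$ with $x_n^*bx_n\to a$. Let $Q$ be the universal UHF algebra.

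\begin{df}\label{classes}
Let $A$ be a unital simple separable $\mathcal{Z}$-stable $C^*$-algebra. Following \cite{M}, we write $A\in\mathcal{C}$ if $A\otimes Q$ has tracial rank zero. We write $A\in\mathcal{C}'$ if $A$ is exact and stably finite, has finitely many extremal traces, and its projections separate traces. Finally, we write $A\in\mathcal{S}$ if $T(A)\neq\emptyset$ and $A$ has strict comparison.
\end{df}

\begin{lem}\label{contained}
$\mathcal{C}\cup\mathcal{C}'\subset\mathcal{S}$.
\end{lem}
\begin{proof}
Any $A\in\mathcal{C}\cup\mathcal{C}'$ is stably finite, so it has a normalized $2$-quasitrace (\cite{BH}). Being simple and $\mathcal{Z}$-stable, it has strict comparison with respect to $2$-quasitraces (\cite[Theorem 4.5]{R04}, \cite{R92}). It remains to see that these are traces. For exact $A$ this is Haagerup's theorem \cite{H}.

Let $A\in\mathcal{C}$. A normalized $2$-quasitrace $\rho$ on $A$ extends to $B=A\otimes Q$, which has real rank zero and strict comparison of projections by traces (\cite[Chapter 3]{Lbook}). If $\rho$ did not agree with any tracial state on $K_0(B)$, then the Hahn-Banach theorem would give $x\in K_0(B)$ with $\rho(x)<0<\tau(x)$ for all $\tau\in T(B)$. This is impossible, as comparison makes $x$ positive. So $\rho$ agrees with some tracial state on projections, and hence everywhere by real rank zero.
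\end{proof}

The class $\mathcal{S}$ is closed under passing to matrix algebras. From now on $\mathcal{Z}$-stability is used only through the next lemma, in which elements of $A$ are regarded as constant functions.

\begin{lem}\label{interval}
Let $A\in\mathcal{S}$. There are unital homomorphisms $\theta_m:C([0,1],A)\to A$ such that $\theta_m(a)\to a$ for all $a\in A$, and such that for each $m$ and $\tau\in T(A)$ there is $\tau'\in T(A)$ with
\[
\tau(\theta_m(f))=\int_0^1\tau'(f(t))\,dt\quad\forall f\in C([0,1],A).
\]
\end{lem}
\begin{proof}
By \cite[Theorem 2.2]{TW} there are isomorphisms $\theta_m:A\otimes\mathcal{Z}\to A$ with $\theta_m(a\otimes1)\to a$. As $\mathcal{Z}$ has a unique trace $\tau_{\mathcal{Z}}$, every tracial state of $A\otimes\mathcal{Z}$ has the form $\tau'\otimes\tau_{\mathcal{Z}}$. By \cite[Theorem 2.1]{R04}, $\mathcal{Z}$ contains a unital copy of $C([0,1])$ on which $\tau_{\mathcal{Z}}$ is the Lebesgue integral. Restrict $\theta_m$ to $A\otimes C([0,1])$.
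\end{proof}

\subsection{Ultrapowers}
Fix a free ultrafilter $\omega$ on $\N$. For $A\in\mathcal{S}$, let $A_\omega\supset A$ be the norm ultrapower, and set
\[
J=\{(x_n)_n\in A_\omega\mid\lim_{n\to\omega}\lVert x_n\rVert_2=0\},\qquad A^\omega=A_\omega/J.
\]
A sequence $(\tau_n)_n$ in $T(A)$ defines a \emph{limit trace} $(x_n)_n\mapsto\lim_{n\to\omega}\tau_n(x_n)$ on $A_\omega$ and on $A^\omega$. Unitaries of $A_\omega$ lift to sequences of unitaries. We also use the usual diagonal argument (\cite[Lemma A.1]{Ki}): countably many polynomial equations in $w,w^*$ with coefficients in $A_\omega$ have a common solution in the unit ball, provided that any finitely many of them have arbitrarily good approximate solutions there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The determinant condition}

In this section we recall the condition $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$, check that it is necessary, and interpret $\overline{\Ima D_A}$ in the ultrapower.

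We need two facts from \cite{HS}. Let $B$ be a unital $C^*$-algebra and let $a_1,\dots,a_l\in M_k(B)$ be self-adjoint. First, the formula
\[
\Delta_B(e^{2\pi ia_1}\cdots e^{2\pi ia_l})=\Bigl(\tau\mapsto\sum_j\tau(a_j)\Bigr)+\Ima D_B
\]
defines a homomorphism from the identity component $U_\infty(B)_0$ of the stable unitary group to $\Aff(T(B))/\Ima D_B$. Second, if the path $t\mapsto e^{2\pi ita_1}\cdots e^{2\pi ita_l}$, $t\in[0,1]$, is a loop, then its class $y\in K_0(B)$ under Bott periodicity satisfies
\begin{equation}\label{loop}
\tau(y)=\sum_j\tau(a_j)\quad\forall\tau\in T(B).
\end{equation}

For unital homomorphisms $\phi,\psi:C\to A$ agreeing on $K_1$ and on traces, the invariant of \cite{M} is defined by $\Theta_{\phi,\psi}([v])=\Delta_A(\phi(v)^*\psi(v))$. So $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$ means that
\[
\Delta_A(\phi(v)^*\psi(v))\in\overline{\Ima D_A}/\Ima D_A
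\]
for every $k$ and every unitary $v\in M_k(C)$. We use the condition only in this form.

\begin{lem}\label{necessary}
If $\phi$ and $\psi$ are approximately unitarily equivalent, then $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$.
\end{lem}
\begin{proof}
Put $y=\psi(v)$ and take a unitary $u$ with $uyu^*$ close to $\phi(v)$. Then
\[
\phi(v)^*\psi(v)=(\phi(v)^*uyu^*)(uy^*u^*y).
\]
The second factor has determinant zero, because it is stably the commutator of $\diag(u,u^*,1)$ and $\diag(y^*,1,y)$, both of which lie in $U_\infty(A)_0$. The first factor is $e^{2\pi ia}$ with $\lVert a\rVert$ as small as we wish. Hence the coset $\Delta_A(\phi(v)^*\psi(v))$ contains functions of arbitrarily small norm.
\end{proof}

\begin{lem}\label{closure}
Let $A\in\mathcal{S}$ and $g\in\overline{\Ima D_A}$. There is $x\in K_0(A_\omega)$ such that $\tau(x)=g(\tau|_A)$ for every limit trace $\tau$.
\end{lem}
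\begin{proof}
Choose $x_n\in K_0(A)$ with $\lVert D_A(x_n)-g\rVert<1/n$ and an integer $N>\lVert g\rVert+1$. All traces of $x_n+N[1]$ lie strictly between $0$ and $2N$. By strict comparison, $x_n+N[1]=[p_n]$ for a projection $p_n\in M_{2N}(A)$. Take $x=[(p_n)_n]-N[1]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The trace-kernel extension}

In this section we make two homomorphisms agree modulo $J$ and show that $\kappa_J$ vanishes (Proposition \ref{vanish}). Throughout, $A\in\mathcal{S}$, and for $\tau\in T(A)$ we regard $A$ as a subalgebra of the finite von Neumann algebra $N_\tau=\pi_\tau(A)''$. If $z\in N_\tau$ is a central projection, then $\tau(z\,\cdot)$ restricts to $\tau(z)$ times a tracial state of $A$.

Propositions \ref{modJ} and \ref{Kquot} are known (\cite{CETW,CGSTW}). We derive them from the following lemma. For related convexity arguments see \cite{O,CETWW}, and compare the weak partitions of unity in \cite{EHSSTW}.

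\begin{lem}\label{average}
Let $x_j,y_j,z_j\in A$ for $j=1,\dots,l$, let $\ep>0$, and put
\[
R(u)=\sum_j\lvert ux_j-y_ju-z_j\rvert^2.
\]
Suppose that for every $\tau\in T(A)$ there is a unitary $u\in N_\tau$ with $\tau(R(u))<\ep$. Then there is a self-adjoint $h\in A$ with $\lVert h\rVert\leq\pi$ such that $\tau(R(e^{ih}))<\ep$ for all $\tau\in T(A)$.
\end{lem}
\begin{proof}
Let $S=\{h\in A\mid h=h^*,\ \lVert h\rVert\leq\pi\}$, and for $h\in S$ define $f_h\in\Aff(T(A))$ by $f_h(\tau)=\tau(R(e^{ih}))$. A unitary of $N_\tau$ has a logarithm of norm at most $\pi$. So, by Kaplansky's density theorem, for each $\tau$ there is $h\in S$ with $f_h(\tau)<\ep$.

It follows that some convex combination $\sum_kt_kf_{h_k}$ lies in the open convex set $\{f\in\Aff(T(A))\mid f<\ep\}$. Indeed, otherwise there would be a separating functional. It would be positive, hence a multiple of evaluation at some $\tau$, and we would have $f_h(\tau)\geq\ep$ for all $h\in S$.

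Choose a continuous path $\tilde h:[0,1]\to S$ which stays at $h_k$ for a time so close to $t_k$ that
\[
\max_{\tau\in T(A)}\int_0^1f_{\tilde h(t)}(\tau)\,dt<\ep.
\]
With $\theta_m$ as in Lemma \ref{interval}, we have $R(e^{i\theta_m(\tilde h)})-\theta_m(R(e^{i\tilde h}))\to0$ in norm. Hence $h=\theta_m(\tilde h)$ works for large $m$.
\end{proof}

\begin{prop}\label{modJ}
Let $C$ be unital, separable and nuclear, and let $\phi,\psi:C\to A$ be unital homomorphisms with $T(\phi)=T(\psi)$. There is a self-adjoint $h\in A_\omega$ such that $\phi$ and $\Ad e^{ih}\circ\psi$ agree modulo $J$.
\end{prop}
\begin{proof}
Fix $\tau\in T(A)$ and put $\rho=\tau\circ\phi=\tau\circ\psi$. Both maps extend to normal trace preserving embeddings $\pi_\rho(C)''\to N_\tau$. These agree under $\tau(z\,\cdot)$ for every central projection $z$, and so they send each projection to equivalent projections. Hence they are unitarily equivalent on every finite dimensional unital subalgebra. By Theorem \ref{domain} (1), for a finite set $F\subset C$ and $\ep>0$ there is a unitary $u\in N_\tau$ with
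\[
\sum_{a\in F}\lVert u\psi(a)-\phi(a)u\rVert_{2,\tau}^2<\ep.
\]
Take increasing finite sets $F_n$ with dense union in $C$. Lemma \ref{average}, applied with $F_n$ and $\ep=1/n$, gives $h_n\in A$. Put $h=(h_n)_n$.
\end{proof}

\begin{prop}\label{Kquot}
The following hold.
\begin{enumerate}
\item $K_1(A^\omega)=0$.
\item Limit traces separate the elements of $K_0(A^\omega)$.
\item $K_0(A^\omega)$ is torsion free and divisible.
\end{enumerate}
\end{prop}
\begin{proof}
Since $A$ may be replaced by a matrix algebra over it, it suffices to consider unitaries and projections in $A^\omega$ itself. All limits are along $\omega$.

(1) Lift a unitary $v\in A^\omega$ to contractions $v_n\in A$. In $N_\tau$ we can write $v_n=u\lvert v_n\rvert$ with $u$ unitary, and then $\lVert u-v_n\rVert_{2,\tau}\leq\lVert1-v_n^*v_n\rVert_2$. This bound is independent of $\tau$ and tends to zero. By Lemma \ref{average}, $v$ is an exponential.

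(2) Suppose that projections $p,q\in A^\omega$ agree on limit traces. Lift them to positive contractions $p_n,q_n$. Then
\[
\delta_n=\max\Bigl\{\lVert p_n-p_n^2\rVert_2,\ \lVert q_n-q_n^2\rVert_2,\ \max_{\tau\in T(A)}\lvert\tau(p_n-q_n)\rvert\Bigr\}\to0.
\]
Fix $n$ and $\tau$. The spectral projections $e,f\in N_\tau$ of $p_n,q_n$ for $[1/2,1]$ are within $2\delta_n$ of $p_n,q_n$ in $\lVert\cdot\rVert_{2,\tau}$. By the comparison theorem there are a central projection $z$ and a unitary $u$ in $N_\tau$ with $zueu^*\leq zf$ and $(1-z)ueu^*\geq(1-z)f$. Then
\[
\lVert f-ueu^*\rVert_{2,\tau}^2=\tau(z(f-e))+\tau((1-z)(e-f))\leq5\delta_n,
\]
and so $\lVert up_n-q_nu\rVert_{2,\tau}\leq4\delta_n+\sqrt{5\delta_n}$. By Lemma \ref{average}, $p$ and $q$ are unitarily equivalent.

(3) There is no torsion, by (2). Let $p$ and $p_n$ be as above and let $k\in\N$. Choose continuous functions $g_{1,n}:[0,1]\to[0,1]$ supported in $(0,1/k)$ with $\int g_{1,n}\to1/k$, and let $g_{j,n}$ be the translate of $g_{1,n}$ by $(j-1)/k$. Choose $m(n)$ with $\lVert\theta_{m(n)}(p_n)-p_n\rVert<1/n$. By the trace formula of Lemma \ref{interval}, the sequences $(\theta_{m(n)}(g_{j,n}p_n))_n$, $j=1,\dots,k$, define orthogonal projections in $A^\omega$ which add up to $p$ and agree on limit traces. By (2), $[p]$ is divisible by $k$.
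\end{proof}

The next proposition is the only place where the hypotheses on $KL$ and on determinants are used.

\begin{prop}\label{vanish}
In the setting of Proposition \ref{modJ}, suppose also that $\uK(\phi)=\uK(\psi)$ and $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$. Put $\psi'=\Ad e^{ih}\circ\psi$. Then the pair $(\phi,\psi')$ has a separable admissible subalgebra $I\subset J$ with $\kappa_I=0$.
\end{prop}
\begin{proof}
We first show $\kappa_J=0$. The composition of $\kappa_J$ with $\uK(J)\to\uK(A_\omega)$ is $\uK(\phi)-\uK(\psi')=0$. By Proposition \ref{Kquot}, $K_1(A^\omega)$ and all $K_*(A^\omega;\Z_n)$ vanish. Hence $\uK(J)\to\uK(A_\omega)$ is injective on every summand except possibly $K_1(J)$. So we need only show that $w=\phi(v)^*\psi'(v)$ is trivial in $K_1(J)$ for each unitary $v\in M_k(C)$.

After enlarging $k$, write $\phi(v)^*\psi(v)=e^{2\pi ia_1}\cdots e^{2\pi ia_l}$ with $a_j\in M_k(A)$ self-adjoint. By hypothesis $g:\tau\mapsto\sum_j\tau(a_j)$ belongs to $\overline{\Ima D_A}$. Writing $h$ for $h\otimes1_k$, consider the path
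\[
t\mapsto e^{2\pi ita_1}\cdots e^{2\pi ita_l}\,e^{it\psi(v)^*h\psi(v)}\,e^{-ith}
\]
from $1$ to $w$. Modulo $M_k(J)$ it is a loop, whose class $y\in K_0(A^\omega)$ is sent to $\pm[w]$ by the boundary map $K_0(A^\omega)\to K_1(J)$. In \eqref{loop} the contributions of the last two factors cancel, so $\tau(y)=g(\tau|_A)$ for every limit trace $\tau$. By Lemma \ref{closure} and Proposition \ref{Kquot} (2), $y$ comes from $K_0(A_\omega)$. Therefore $[w]=0$.

Any countable set $S\subset J$ lies in a separable admissible subalgebra, namely $J\cap C^*(\phi(C),\psi'(C),S)$. Thus $J$ is the inductive limit of these subalgebras, and each element of $\uK(C)$ is killed by $\kappa_I$ for one of them. Since $\uK(C)$ is countable, a single $I$ works for all elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy of Cuntz pairs}

This section proves the stable uniqueness theorem of H. Lin \cite{L02} and of M. Dadarlat and S. Eilers \cite{DE}, in the $KL$ form due to Dadarlat \cite{D05}. A reader who knows it may pass to Section 6. The proof combines known ideas: the pseudometric of \cite{D05}, Pimsner's use of $\N\cup\{\infty\}$ (see also \cite{D05}), the cyclic shift along a homotopy (cf.\ \cite{D95}), and quasicentral approximate units as in \cite{GS}.

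\begin{thm}\label{stable}
Let $C$ be a unital separable nuclear $C^*$-algebra satisfying the UCT, and let $\sigma$ be a faithful unital representation of $C$ on $H$ of infinite multiplicity. Let $\phi,\psi:C\to\B(E)$ be a Cuntz pair of unital homomorphisms over a separable $C^*$-algebra $D$, such that $[\phi,\psi]$ induces zero on $\uK(C)$. Then there are unitaries $u_n\in1+\K(E\oplus H_D)$ such that
\[
\lVert u_n(\phi\oplus\sigma)(a)-(\psi\oplus\sigma)(a)u_n\rVert\to0\quad\forall a\in C.
\]
\end{thm}
\begin{proof}
Fix a finite set $F\subset C$ containing $1$. For homomorphisms $\alpha,\beta:C\to\B(E')$, where $E'$ is a Hilbert $D$-module, put $\lVert\alpha-\beta\rVert_F=\max_{a\in F}\lVert\alpha(a)-\beta(a)\rVert$ and
\[
\delta(\alpha,\beta)=\inf_{\gamma,u}\lVert\Ad u\circ(\alpha\oplus\gamma)-\beta\oplus\gamma\rVert_F.
\]
Here $\gamma$ runs over all homomorphisms $C\to\B(H_D)$ and $u$ over all unitaries in $1+\K(E'\oplus H_D)$. Since $H_D\oplus H_D\cong H_D$, this is a pseudometric, and it is bounded by $\lVert\alpha-\beta\rVert_F$. It does not change if we add the same representation on $H_D$ to $\alpha$ and $\beta$, or conjugate both by the same unitary.

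\emph{Step 1. If $\alpha_t:C\to\B(H_D)$, $t\in[0,1]$, is a pointwise norm continuous path of homomorphisms which is constant modulo $\K(H_D)$, then $\delta(\alpha_0,\alpha_1)=0$.}
Given $\ep>0$, choose $\alpha_0=\beta_0,\beta_1,\dots,\beta_m=\alpha_1$ on the path with $\lVert\beta_{j-1}-\beta_j\rVert_F<\ep$. Put $\gamma=\beta_1\oplus\dots\oplus\beta_m$ and $\beta=\alpha_0\oplus\gamma$, which acts on $\C^{m+1}\otimes H_D$. A cyclic permutation $U=e^{ih}\otimes1$, with $h\in M_{m+1}$ self-adjoint, conjugates $\beta$ to $\beta_m\oplus\beta_0\oplus\dots\oplus\beta_{m-1}$. Thus $\lVert\Ad U\circ\beta-\alpha_1\oplus\gamma\rVert_F<\ep$.

Let $(e_n)_n$ be an approximate unit of $\K(H_D)$ which is quasicentral for $\alpha_0(C)$. The unitaries $U_n=e^{ih\otimes e_n}$ are compact perturbations of $1$ and converge to $U$ strictly. They asymptotically commute with $1\otimes\alpha_0(a)$, which commutes with $U$. As $\beta(a)-1\otimes\alpha_0(a)$ is compact, we get $U_n\beta(a)U_n^*\to U\beta(a)U^*$ in norm. Hence $\delta(\alpha_0,\alpha_1)<\ep$.

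\emph{Step 2. Let $Y$ be a compact metrizable space and let $(\alpha,\beta)$ be a Cuntz pair on $H_{C(Y,D)}$, with fibres $(\alpha_y,\beta_y)$. Then $y\mapsto\delta(\alpha_y,\beta_y)$ is continuous, and it is constant if $Y=[0,1]$.}
Apply Theorem \ref{domain} (2) to $\beta$. After adding $\sigma'$ to both maps and conjugating both by one unitary, we may assume that $\beta$, and hence $\alpha$, agrees with the constant representation $\sigma'$ modulo $C(Y,\K(H'_D))$. Now $y\mapsto\alpha_y$ and $y\mapsto\beta_y$ are pointwise norm continuous and constant modulo compacts. The claims follow from the triangle inequality and Step 1.

In particular $\delta$ defines a function on $KK(C,D)$, with $\delta(0)=0$.

\emph{Step 3. $\delta(\phi,\psi)=0$.}
By Theorem \ref{UMCT}, $x=[\phi,\psi]$ lies in $\Pext(K_*(C),K_{*+1}(D))$. Write $K_*(C)=G/R$, where $G$ is free abelian on a sequence of homogeneous generators, and represent $x$ by a homomorphism $\xi:R\to K_{*+1}(D)$. Let $G_n$ be the span of the first $n$ generators. A pure extension splits over finitely generated subgroups, so the restriction of $\xi$ to $R\cap G_n$ extends to $G_n$, and then to a homomorphism $\xi_n$ on $G$. For each $r\in R$ we have $\xi_n(r)=\xi(r)$ for large $n$.

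Let $Y=\N\cup\{\infty\}$. Since $K_{*+1}(C(Y,D))$ is the group of eventually constant sequences in $K_{*+1}(D)$, the homomorphism $r\mapsto(\xi_n(r))_n$ on $R$ defines an element of
\[
\Ext(K_*(C),K_{*+1}(C(Y,D)))\subset KK(C,C(Y,D)).
\]
Its fibre at $n\in\N$ is $0$, because $\xi_n$ is defined on all of $G$. Its fibre at $\infty$ is $x$. By Step 2, $\delta(x)=0$.

\emph{Step 4.}
By Theorem \ref{domain} (2), every $\gamma\oplus\sigma'$ is approximately unitarily equivalent to $\sigma'$. So for any $\ep>0$, Step 3 yields a unitary $u\in1+\K(E\oplus H_D\oplus H_D)$ with
\[
\lVert\Ad u\circ(\phi\oplus\sigma\oplus0)-\psi\oplus\sigma\oplus0\rVert_F<\ep.
\]
Let $P$ be the projection onto $E\oplus H_D$. As $1\in F$, we have $\lVert[u,P]\rVert<\ep$. Hence, for small $\ep$, the compression $PuP$ is close to its polar part, which is a unitary in $1+\K(E\oplus H_D)$. It intertwines $\phi\oplus\sigma$ and $\psi\oplus\sigma$ on $F$ up to an error which tends to zero with $\ep$. Since $F$ was arbitrary, the theorem follows.
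\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomorphisms into $\mathcal{Z}$-stable $C^*$-algebras}

In this section we find the summand $\sigma$ inside $A_\omega$ and prove Theorem \ref{main}. The following lemma combines excision with comparison, as is done for purely infinite algebras in \cite{KP} and in the work of H. Matui and Y. Sato on property (SI) \cite{MS}.

\begin{lem}\label{state}
Let $C$ be unital, separable and nuclear, let $A\in\mathcal{S}$, and let $\phi:C\to A$ be a unital monomorphism. For any pure state $\lambda$ of $C$ and any positive contractions $e,t\in J$, there is $w\in J$ such that
\[
tw=0\quad\text{and}\quad w^*\phi(a)w=\lambda(a)e\quad\forall a\in C.
\]
\end{lem}
\begin{proof}
Any solution in $A_\omega$ lies in $J$, because $w^*w=e$. So it suffices to find approximate solutions in the unit ball of $A_\omega$. Let $F$ be a finite set of contractions in $C$ and let $0<\ep<1$. Take $c$ as in Theorem \ref{domain} (3) and put $d=\phi(c)$. Since $td\in J$, there is a positive contraction $f\in J$ such that $y=d(1-f)$ satisfies $\lVert ty\rVert<\ep$. Put $b=y^*y$. Then $b-d^2\in J$ and
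\[
\lVert y^*\phi(a)y-\lambda(a)b\rVert\leq\lVert cac-\lambda(a)c^2\rVert<\ep\quad\forall a\in F.
\]

As $\lVert d\rVert=1$ and $A$ is simple, $\nu=\min_{\tau\in T(A)}\tau((d^2-1/4)_+)$ is positive. Lift $b$ and $e$ to positive contractions $b_n,e_n\in A$. For all $n$ in some set belonging to $\omega$, we have
\[
d_\tau((e_n-\ep)_+)\leq\tau(e_n)/\ep<\nu/2<\tau((b_n-1/4)_+)\leq d_\tau((b_n-1/4)_+)
\]
for every $\tau\in T(A)$. For these $n$, strict comparison gives $x_n\in A$ with
\[
\lVert x_n^*(b_n-1/4)_+x_n-(e_n-\ep)_+\rVert<\ep.
\]
Put $r_n=g(b_n)x_n$, where $g(s)=((s-1/4)_+/s)^{1/2}$ and $g(0)=0$. Put $r_n=0$ for the other $n$. Then $r_n^*b_nr_n=x_n^*(b_n-1/4)_+x_n$ has norm at most one, and $r_n^*r_n\leq4r_n^*b_nr_n$. So $r=(r_n)_n\in A_\omega$ satisfies $\lVert r\rVert\leq2$ and $\lVert r^*br-e\rVert\leq2\ep$. The element $w=yr$ is a contraction with
\[
\lVert tw\rVert\leq2\ep\quad\text{and}\quad\lVert w^*\phi(a)w-\lambda(a)e\rVert\leq6\ep\quad\forall a\in F.\qedhere
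\]
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{inside}
Let $C$, $A$ and $\phi$ be as in Lemma \ref{state}. Let $\psi:C\to A_\omega$ be a unital homomorphism which agrees with $\phi$ modulo $J$, and let $I\subset J$ be separable and admissible. There is a faithful unital representation $\sigma$ of $C$ on $H$ of infinite multiplicity with the following property. Let $\Phi=\phi\oplus\sigma$ and $\Psi=\psi\oplus\sigma$ act on $E=I\oplus H_I$. Then there is a homomorphism $\iota:\K(E)\to A_\omega$ such that
\[
\iota(\Phi(a)z)=\phi(a)\iota(z),\qquad\iota(\Psi(a)z)=\psi(a)\iota(z),
\]
\[
\iota(\Phi(a)-\Psi(a))=\phi(a)-\psi(a)
\]
for all $a\in C$ and $z\in\K(E)$.
\end{prop}
\begin{proof}
Choose pure states $\lambda_1,\lambda_2,\dots$ of $C$, each repeated infinitely often, such that the direct sum $\sigma$ of their GNS representations is faithful. Let $\xi_k\in H$ be the cyclic vector of the $k$-th summand. Let $s$ be a strictly positive contraction in $I$. We construct $w_1,w_2,\ldots\in J$ with
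\begin{equation}\label{wk}
Iw_k=0\quad\text{and}\quad w_l^*\phi(a)w_k=\delta_{kl}\lambda_k(a)s^2\quad\forall a\in C.
\end{equation}
To obtain $w_k$, apply Lemma \ref{state} to $\lambda_k$, $e=s^2$ and a strictly positive contraction $t$ of the separable $C^*$-subalgebra of $J$ generated by $I$ and the sets $\phi(C)w_l$, $l<k$.

Define $V:E\to A_\omega$ on a set with dense linear span by
\[
V(x\oplus0)=x,\qquad V\bigl(0\oplus(\sigma(b)\xi_k\otimes sx)\bigr)=\phi(b)w_kx\qquad(x\in I,\ b\in C).
\]
By \eqref{wk} and $I\phi(C)\subset I$, we have $V(\xi)^*V(\eta)=\langle\xi,\eta\rangle$ on this set. So $V$ is well defined and extends to an isometric $I$-module map satisfying the same identity. Such a map induces a homomorphism $\iota:\K(E)\to A_\omega$ which sends the rank one operator $\xi\langle\eta,\cdot\rangle$ to $V(\xi)V(\eta)^*$ (see e.g.\ \cite[Lemma 2.2]{KPW}).

It is clear that $V(\Phi(a)\xi)=\phi(a)V(\xi)$. We also have $V(\Psi(a)\xi)=\psi(a)V(\xi)$. On the first summand this is trivial, and on the second it follows from
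\[
(\psi(a)-\phi(a))\phi(b)w_k\in Iw_k=0.
\]
This proves the first two identities. The third holds because $\Phi(a)-\Psi(a)$ lies in the corner $\K(I)=I$ of $\K(E)$, on which $\iota$ is the inclusion map.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a unital separable nuclear $C^*$-algebra satisfying the UCT and let $A\in\mathcal{S}$. For unital monomorphisms $\phi,\psi:C\to A$, conditions (1) and (2) below are equivalent.
\begin{enumerate}
\item $\phi$ is approximately unitarily equivalent to $\psi$.
\item $KL(\phi)=KL(\psi)$, $T(\phi)=T(\psi)$ and $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$.
\end{enumerate}
\end{thm}
\begin{proof}
Approximately unitarily equivalent maps agree on $\uK$ and on traces. Together with Lemma \ref{necessary}, this shows that (1) implies (2).

Assume (2). By Propositions \ref{modJ} and \ref{vanish}, there are a unitary conjugate $\psi':C\to A_\omega$ of $\psi$ which agrees with $\phi$ modulo $J$, and a separable admissible $I\subset J$ with $\kappa_I=0$. Apply Proposition \ref{inside} to $\phi$, $\psi'$ and $I$ to obtain $\sigma$, $E$, $\Phi$, $\Psi$ and $\iota$. Theorem \ref{stable} gives unitaries $u_n=1+z_n$, $z_n\in\K(E)$, with $u_n\Phi(a)-\Psi(a)u_n\to0$. Then $U_n=1+\iota(z_n)$ is a unitary of $A_\omega$. By the identities of Proposition \ref{inside} and their adjoints,
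\begin{align*}
U_n\phi(a)-\psi'(a)U_n
&=\iota\bigl(z_n\Phi(a)-\Psi(a)z_n+\Phi(a)-\Psi(a)\bigr)\\
&=\iota\bigl(u_n\Phi(a)-\Psi(a)u_n\bigr)\to0
\end{align*}
for every $a\in C$. So $\phi$ and $\psi$ are approximately unitarily equivalent in $A_\omega$. As unitaries of $A_\omega$ lift to sequences of unitaries, they are approximately unitarily equivalent in $A$.
\end{proof}

\begin{cor}[{\cite[Theorem 6.6, Corollary 6.8]{M}}]\label{mainAH}
The equivalence in Theorem \ref{main} holds when $A\in\mathcal{C}\cup\mathcal{C}'$ and $C$ is a unital AH algebra, in particular when $C=C(X)$ for a compact metrizable space $X$.
\end{cor}
\begin{proof}
AH algebras are separable and nuclear, and they satisfy the UCT (\cite{RS}). By Lemma \ref{contained}, $A\in\mathcal{S}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple $\mathcal{Z}$-stable domains}

For a domain in $\mathcal{C}$, it remains only to observe that injectivity and the condition on traces are automatic.

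\begin{thm}[{\cite[Theorem 7.1]{M}}]\label{main2}
Suppose that $C\in\mathcal{C}$ is nuclear and satisfies the UCT, and that $A\in\mathcal{C}\cup\mathcal{C}'$, or more generally $A\in\mathcal{S}$. Unital homomorphisms $\phi,\psi:C\to A$ are approximately unitarily equivalent if and only if $KL(\phi)=KL(\psi)$ and $\Ima\Theta_{\phi,\psi}\subset\overline{\Ima D_A}$.
\end{thm}
\begin{proof}
Both maps are injective because $C$ is simple. Since $C\otimes Q$ has real rank zero and $K_0(C\otimes Q)=K_0(C)\otimes\Q$, a tracial state of $C$ is determined by its values on $K_0(C)$. Hence $KL(\phi)=KL(\psi)$ implies $T(\phi)=T(\psi)$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \textit{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986).

\bibitem{BH} B. Blackadar and D. Handelman, \textit{Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. 45 (1982).

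\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \textit{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{CETW} J. Castillejos, S. Evington, A. Tikuisis and S. White, \textit{Classifying maps into uniform tracial sequence algebras}, arXiv:2006.04485.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \textit{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. 224 (2021).

\bibitem{Co} A. Connes, \textit{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{D95} M. Dadarlat, \textit{Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras}, $K$-Theory 9 (1995).

\bibitem{D05} M. Dadarlat, \textit{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. 228 (2005).

\bibitem{DE} M. Dadarlat and S. Eilers, \textit{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory 23 (2001).

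\bibitem{DL} M. Dadarlat and T. A. Loring, \textit{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. 84 (1996).

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \textit{An abstract Voiculescu-Brown-Douglas-Fillmore absorption theorem}, Pacific J. Math. 198 (2001).

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, \textit{Classification of reduced free products of nuclear $C^*$-algebras}, arXiv:2610.36459.

\bibitem{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \textit{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

\bibitem{GS} J. Gabe and G. Szab\'o, \textit{The stable uniqueness theorem for equivariant Kasparov theory}, arXiv:2202.09809.

\bibitem{GL} G. Gong and H. Lin, \textit{Classification of homomorphisms from $C(X)$ to simple $C^*$-algebras of real rank zero}, Acta Math. Sin. (Engl. Ser.) 16 (2000).

\bibitem{H} U. Haagerup, \textit{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014); circulated in 1991.

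\bibitem{HS} P. de la Harpe and G. Skandalis, \textit{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984).

\bibitem{Hi} N. Higson, \textit{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987).

\bibitem{HW} S. Hua and S. White, \textit{Uniqueness for embeddings of nuclear $C^*$-algebras into type II$_1$ factors}, arXiv:2601.08779.

\bibitem{JT} K. K. Jensen and K. Thomsen, \textit{Elements of $KK$-theory}, Birkh\"auser, 1991.

\bibitem{KPW} T. Kajiwara, C. Pinzari and Y. Watatani, \textit{Ideal structure and simplicity of the $C^*$-algebras generated by Hilbert bimodules}, J. Funct. Anal. 159 (1998).

\bibitem{Ka} G. G. Kasparov, \textit{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

\bibitem{Ki} E. Kirchberg, \textit{Central sequences in $C^*$-algebras and strongly purely infinite algebras}, in Operator Algebras: The Abel Symposium 2004, Springer, 2006.

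\bibitem{KP} E. Kirchberg and N. C. Phillips, \textit{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal{O}_2$}, J. Reine Angew. Math. 525 (2000).

\bibitem{Lbook} H. Lin, \textit{An introduction to the classification of amenable $C^*$-algebras}, World Scientific, 2001.

\bibitem{L02} H. Lin, \textit{Stable approximate unitary equivalence of homomorphisms}, J. Operator Theory 47 (2002).

\bibitem{L07} H. Lin, \textit{Classification of homomorphisms and dynamical systems}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{LN} H. Lin and Z. Niu, \textit{Homomorphisms into simple $\mathcal{Z}$-stable $C^*$-algebras}, arXiv:1003.1760.

\bibitem{M} H. Matui, \textit{Classification of homomorphisms into simple $\mathcal{Z}$-stable $C^*$-algebras}, J. Funct. Anal. 260 (2011), arXiv:1002.4790.

\bibitem{MS} H. Matui and Y. Sato, \textit{Strict comparison and $\mathcal{Z}$-absorption of nuclear $C^*$-algebras}, Acta Math. 209 (2012).

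\bibitem{O} N. Ozawa, \textit{Dixmier approximation and symmetric amenability for $C^*$-algebras}, J. Math. Sci. Univ. Tokyo 20 (2013).

\bibitem{R92} M. R\o rdam, \textit{On the structure of simple $C^*$-algebras tensored with a UHF-algebra II}, J. Funct. Anal. 107 (1992).

\bibitem{R04} M. R\o rdam, \textit{The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{RS} J. Rosenberg and C. Schochet, \textit{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987).

\bibitem{Sc} C. Schafhauser, \textit{Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020).

\bibitem{Sc26} C. Schafhauser, \textit{On the AF embedding problem}, arXiv:2611.27471.

\bibitem{Sz} G. Szab\'o, \textit{The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem{Ta} M. Takesaki, \textit{Theory of operator algebras III}, Springer, 2003.

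\bibitem{TW} A. S. Toms and W. Winter, \textit{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).

\end{thebibliography}

\end{document}
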